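\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\W}{{\cal W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{{\rm tr}\,}
\renewcommand{\d}{{\rm d}}

\title{\bf Unitons, Exact Seiberg-Witten Map, and Divergence of its Perturbation Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Seiberg-Witten equation is solved in closed form, for all real values of the
deformation parameter, with an arbitrary finite action solution of the Euclidean
$U(N)$ principal chiral model as initial value. The classical field is expressed
through the inverse of a matrix which is linear in the coordinates, and this inverse
is replaced by the Moyal inverse. The result solves the noncommutative model and has
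the same action. The perturbative Seiberg-Witten map is its asymptotic expansion.
For every nonconstant field of finite action, this expansion diverges factorially at
almost every point. In Minkowski signature, divergence is shown to be generic.
\end{abstract}

\section{Introduction}
The Seiberg-Witten map \cite{SW} relates ordinary to noncommutative gauge fields
through a differential equation in the deformation parameter $\vt$. It is usually
computed as a formal series, in $\vt$ \cite{UY} or in the gauge potential
\cite{Martin}. Exact solutions are known for the inverse map in the $U(1)$ case
\cite{OO} and for constant curvature \cite{const}, where singularities can occur at
finite $\vt$. The evolution of special instantons was studied in \cite{KS}.
Dimakis and M\"uller-Hoissen \cite{DMH} showed that the map takes each solution of
the two-dimensional principal chiral model to a formal power series solution of the
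Moyal-deformed model. They left open whether the series converges, and hence whether
the map produces any field at $\vt \neq 0$.
\vskip.1cm

Solutions of the deformed model have been obtained by other means, namely
Riemann-Hilbert and dressing methods \cite{dress}, holomorphic projections
\cite{LLY}, and addition of unitons \cite{Lee}. Domrin \cite{Domrin} proved a uniton
factorization for those solutions which are finite rank perturbations of constants.
These constructions do not involve the Seiberg-Witten equation. Here we solve that
equation for all classical Euclidean solutions of finite action, with no restriction
on $N$, the uniton number, or the size of $\vt$, and we answer the convergence
question in the negative.
\vskip.1cm

Section 2 fixes the analytic setting and proves uniqueness for the Seiberg-Witten
equation. Section 3 associates a linear matrix pencil $\Delta$ with each classical
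solution of finite action, and section 4 inverts it in the Moyal algebra. In section
5 we show that the Seiberg-Witten map is given by
$g = g_\infty + X \Delta^{-1}_\ast Y$ with constant matrices $g_\infty, X, Y$, and
that it is injective and preserves the action and Grassmannian reductions. Section 6
proves that its perturbation series diverges unless the field is constant, and
treats the Minkowski signature used in \cite{DMH}. Section 7 discusses the limits of
these results.

\section{Moyal product and Seiberg-Witten equation}
Let $z = x^1 + i x^2$ and $w = \bar{z}$. Subscripts $z,w$ denote partial
derivatives, and a dot denotes $\pa/\pa\vt$. All functions are matrix-valued. On
formal power series in $\vt$, the Moyal product is
\begin{equation}
 f \ast h = f \, \exp \Big[ \frac{\vt}{2} \big( \overleftarrow{\pa_z}
 \overrightarrow{\pa_w} - \overleftarrow{\pa_w} \overrightarrow{\pa_z} \big) \Big] \, h \, ,
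 \label{formal}
\end{equation}
so that $[z,w]_\ast = \vt$. For real $\vt$ it is given by the oscillatory integral
\begin{equation}
 (f \ast h)(x) = \frac{1}{4\pi^2} \iint f \big( x + \tfrac{\vt}{4} J \xi \big) \,
 h(x+\eta) \, e^{i \xi \cdot \eta} \, \d^2\xi \, \d^2\eta \, , \qquad
 J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} .
\end{equation}
Let $\A$ be the space of smooth functions $f$ such that, for some $r$, $f$ and all
its derivatives are $O((1+|z|)^r)$. Let $\B$ be the subspace where $r=0$. A
$\vt$-dependent family is called smooth in $\A$ or $\B$ if the bounds also hold for
all $\vt$-derivatives, locally uniformly in $\vt$. We write
$(f,h) = \int \tr f^\dagger h \, \d^2 x$ and $\|f\|^2 = (f,f)$. The Sobolev spaces
are $H^s$, and $H^\infty \subset \B$ is their intersection. We use the following
standard facts \cite{Weyl}.
\begin{itemize}
\item[(M1)] $(\A,\ast)$ is an associative algebra with involution $\dagger$,
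derivations $\pa_z, \pa_w$, and subalgebra $\B$. Formula (\ref{formal}) is exact if
one factor is a polynomial. The product of smooth families is smooth, its Taylor
series at $\vt=0$ is given by (\ref{formal}), and
\begin{equation}
 \frac{\pa}{\pa\vt} (f \ast h) = \dot{f} \ast h + f \ast \dot{h} + \langle f,h \rangle \, , \qquad
 \langle f,h \rangle = \tfrac12 ( f_z \ast h_w - f_w \ast h_z ) \, .
 \label{leib}
\end{equation}
\item[(M2)] Left and right $\ast$-multiplication by $f \in \B$ are bounded on $L^2$
in terms of finitely many derivatives of $f$, locally uniformly in $\vt$ (the
Calder\'on-Vaillancourt theorem). Their adjoints are the corresponding
multiplications by $f^\dagger$. For $f,h \in H^\infty$ we have
$\int \tr f \ast h = \int \tr h \ast f$.
\item[(M3)] For $\vt \neq 0$, the Weyl transform $f \mapsto \hat{f}$ turns $\ast$
into the product of operators on Fock space. It is a multiple of a unitary map from
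$L^2$ onto the Hilbert-Schmidt operators. With $[a,a^\dagger]=1$, we have
$\hat{z} = \sqrt{\vt} \, a$ if $\vt>0$ and $\hat{z} = \sqrt{-\vt} \, a^\dagger$ if
$\vt<0$, and $\hat{w} = \hat{z}^\dagger$.
\end{itemize}

The noncommutative principal chiral model is
\begin{equation}
 U_w + V_z = 0 \, , \qquad U = g^{-1}_\ast \ast g_z \, , \qquad V = g^{-1}_\ast \ast g_w \, .
 \label{pcm}
\end{equation}
In the coordinates $z,w$, the Seiberg-Witten equation for the chiral field derived
in section 5 of \cite{DMH} reads
\begin{equation}
 \dot{g} = \tfrac14 \, ( g_z \ast g^{-1}_\ast \ast g_w - g_w \ast g^{-1}_\ast \ast g_z )
 = \tfrac14 \, g \ast [U,V]_\ast \, .
 \label{sw}
\end{equation}
For invertible $g_0$ it has a unique formal solution $\sum_m \vt^m g_m$, which we
call the {\em Seiberg-Witten series} of $g_0$. By induction, $g_m$ is a linear
combination of terms
\begin{equation}
 (\pa^{\nu_1} g_0) \, g_0^{-1} \, (\pa^{\nu_2} g_0) \cdots g_0^{-1} \, (\pa^{\nu_r} g_0)
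 \label{terms}
\end{equation}
with altogether $m$ derivatives with respect to $z$ and $m$ with respect to $w$.
\vskip.1cm

By a {\em unitary solution} of (\ref{sw}) we mean a solution which is smooth in $\B$
on some interval and satisfies $g^{-1}_\ast = g^\dagger$. Then $V = -U^\dagger$.
Let $g,h$ be two unitary solutions such that $u = g-h$ is continuously
differentiable with values in $H^\infty$. Setting $\tilde{U} = h_z \ast h^\dagger$
and $\tilde{V} = h_w \ast h^\dagger = - \tilde{U}^\dagger$, we have
\begin{eqnarray}
 4 \dot{u} &=& ( u_z \ast V - u_w \ast U ) + ( \tilde{U} \ast u_w - \tilde{V} \ast u_z ) \nonumber \\
 && + \, h_z \ast u^\dagger \ast g_w - h_w \ast u^\dagger \ast g_z \, .
\end{eqnarray}
The adjoint of $\pa_z$ is $-\pa_w$. Hence (M2) and an integration by parts give
\begin{eqnarray}
 2 \, {\rm Re} \, ( u , u_z \ast V - u_w \ast U ) &=& ( u , u \ast (U_w - V_z) ) \, , \nonumber \\
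 2 \, {\rm Re} \, ( u , \tilde{U} \ast u_w - \tilde{V} \ast u_z )
 &=& ( u , (\tilde{V}_z - \tilde{U}_w) \ast u ) \, .
\end{eqnarray}
No derivative of $u$ is left, so that $| \pa_\vt \|u\|^2 | \leq c \, \|u\|^2$ on
compact intervals.\footnote{The letter $c$ denotes positive constants which may
change from one formula to the next.} By Gronwall's inequality, {\em if $g$ and $h$
agree at one value of $\vt$, they agree throughout the interval.}
\vskip.1cm

Taking the adjoint of (\ref{sw}) shows that $g^\dagger$ is a unitary solution along
with $g$. Suppose that $g - g_0$ is smooth with values in $H^\infty$, where
$g_0 = g|_{\vt=0}$. If $g_0^\dagger = g_0$, uniqueness implies $g^\dagger = g$.
Thus {\em the Grassmannian reduction $g = I - 2 \varpi$,
$\varpi \ast \varpi = \varpi = \varpi^\dagger$, is preserved}, and (\ref{sw})
becomes\footnote{In \cite{DMH} it was concluded that this reduction requires
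$\langle \varpi , \varpi \rangle = 0$. But $\langle \varpi , \varpi \rangle$
$\ast$-commutes with $\varpi$, so (\ref{grass}) satisfies the differentiated
constraint
$\dot\varpi \ast \varpi + \varpi \ast \dot\varpi + \langle \varpi , \varpi \rangle = \dot\varpi$
identically. No further condition arises.}
\begin{equation}
 \dot\varpi = \langle \varpi , \varpi \rangle \ast (I - 2 \varpi) \, .
 \label{grass}
\end{equation}

Finally, let $g$ be a unitary solution, with $g-g_0$ smooth in $H^\infty$ and
$g_z, g_w \in H^\infty$, which also solves (\ref{pcm}). Then
$g_{zw} = \frac12 \, g \ast (U \ast V + V \ast U)$. For the action
${\cal E} = \|g_z\|^2 + \|g_w\|^2$ we obtain
\begin{equation}
 \dot{\cal E} = - 4 \, {\rm Re} \, (g_{zw} , \dot{g})
 = \tfrac12 \big( \| U^\dagger \ast U \|^2 - \| U \ast U^\dagger \|^2 \big) = 0
 \label{action}
\end{equation}
by the trace property in (M2).

\section{Unitons and linear matrix pencils}
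In this section $\vt=0$. Let $g_0 : \R^2 \to U(N)$ be a smooth solution of
(\ref{pcm}) with finite action, called a {\em uniton} for short. It extends to a
harmonic map on the Riemann sphere \cite{SU}. By Uhlenbeck's theorem \cite{Uhl},
there are a constant $Q \in U(N)$ and a polynomial $\Phi_0(\lambda)$, of degree at
most $n$, say, with smooth coefficients on the sphere, which is unitary for
$|\lambda|=1$ and satisfies
\begin{equation}
 \Phi_0^{-1} \pa_z \Phi_0 = \tfrac12 (1-\lambda^{-1}) \, U \, , \qquad
 \Phi_0^{-1} \pa_w \Phi_0 = \tfrac12 (1-\lambda) \, V \, ,
 \label{ext0}
\end{equation}
as well as $\Phi_0(1) = I$ and $g_0 = Q \, \Phi_0(-1)$.
\vskip.1cm

We use Segal's Grassmannian description of $\Phi_0$ \cite{Segal} in matrix form.
Consider band matrices whose entries are $N \times N$ blocks labelled by
$i,j \in \mathbb{Z}$. Let $S$ be the shift, $S_{ij} = \delta_{i,j+1} I$. Let $P$ be
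the projection onto the indices $i \geq 0$, and $P^\perp = I-P$. A Laurent
polynomial $f = \sum f_j \lambda^j$ is identified with the matrix $\sum f_j S^j$.
Note that $P^\perp f P = 0$ if and only if $f$ contains no negative powers of
$\lambda$, and $P f P^\perp = 0$ if and only if it contains no positive powers.
\vskip.1cm

Let $\Pi_0 = \Phi_0 P \Phi_0^\dagger$. Since
$\Phi_0^{-1} (\pa \Pi_0) \Phi_0 = [\Phi_0^{-1} \pa \Phi_0 , P]$, (\ref{ext0}) implies
\begin{equation}
 (I-\Pi_0) \, S \, \Pi_0 = 0 \, , \qquad (I-\Pi_0) \, \pa_w \Pi_0 = 0 \, , \qquad
 (I-\Pi_0) \, S \, \pa_z \Pi_0 = 0 \, .
 \label{segal0}
\end{equation}
The block $(\Pi_0)_{ij}$ vanishes if $i<0$ or $j<0$. By unitarity of $\Phi_0$, it
equals $\delta_{ij} I$ if $i \geq n$ or $j \geq n$. Hence
\begin{equation}
 \Pi_0 = 0 \oplus q_0 \oplus I
\end{equation}
with an orthogonal projection $q_0$ in the space $E = \C^{nN}$ belonging to the
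indices $0, \ldots, n-1$.
\vskip.1cm

By the second of equations (\ref{segal0}), the range of $q_0$ is a holomorphic map
from the sphere into a Grassmannian. Let $p$ be the value of $q_0$ at infinity.
Except at finitely many points, the range of $q_0$ is then the graph of a linear map
$T(z) : pE \to (I-p)E$ which is rational in $z$ and vanishes at infinity. According
to the realization theorem of linear system theory \cite{Kailath}, every such
function has the form
\begin{equation}
 T(z) = C \, (z-B)^{-1} F
\end{equation}
with constant matrices, $B$ being $k \times k$, such that
\begin{equation}
 \bigcap_{j \geq 0} \ker \, C B^j = 0 \, , \qquad
 \bigcap_{j \geq 0} \ker \, F^\dagger (B^\dagger)^j = 0 \, .
 \label{minimal}
\end{equation}
We regard $C$ as a map $\C^k \to E$ with $pC=0$, and $F$ as a map $E \to \C^k$ with
$Fp=F$.\footnote{If $k=0$, then $\Pi_0$ is constant and so is $g_0$. This trivial
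case is covered below by omitting all terms which contain $R$.} Now we define
\begin{equation}
 \Delta = \begin{pmatrix} C^\dagger C & w - B^\dagger \\ z - B & - F F^\dagger \end{pmatrix}
 = \Delta^\dagger \, , \qquad G = ( C , F^\dagger ) : \C^{2k} \to E \, .
 \label{Delta}
\end{equation}
Pencils of this shape are familiar from linear-quadratic control theory. A closed
expression for classical unitons in terms of finite matrices was first obtained by
Anand \cite{Anand}, using monads.

\section{Inversion of the pencil in the Moyal algebra}
Since $\Delta$ is linear in the coordinates, left multiplication by it is a first
order differential operator,
\begin{equation}
 L_\vt f = \Delta \ast f = \Delta f + \vt \, \D f \, , \qquad
 \D = \tfrac12 ( \Delta_z \, \pa_w - \Delta_w \, \pa_z ) \, ,
 \label{L}
\end{equation}
where $\D$ has constant coefficients.
\vskip.1cm

Let $\vt \neq 0$. The part of $\hat\Delta$ which is linear in $\hat{z}, \hat{w}$ is
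selfadjoint on the domain of $a$, and its square is
${\rm diag}(\hat{w}\hat{z}, \hat{z}\hat{w})$. The remaining part is bounded. So
$\hat\Delta$ is selfadjoint with compact resolvent. A vector $(y,y')$ in its kernel
satisfies
\begin{equation}
 C^\dagger C y + (\hat{w} - B^\dagger) \, y' = 0 \, , \qquad
 (\hat{z} - B) \, y = F F^\dagger y' \, .
\end{equation}
Taking the scalar product of the first equation with $y$ and using the second, we
find $\|Cy\|^2 + \|F^\dagger y'\|^2 = 0$. Hence $By = \hat{z} y$ and
$B^\dagger y' = \hat{w} y'$. Then $C B^{j+1} y = \hat{z} \, C B^j y$ vanishes for
all $j$ by induction, and (\ref{minimal}) gives $y=0$. In the same way $y'=0$.
Therefore $\hat\Delta$ has a bounded inverse. Its norm is locally bounded for
$\vt \neq 0$, since $\hat\Delta$ depends continuously on $\vt$ as an operator from
the domain of $a$, with the graph norm, into the Hilbert space. By (M3), for each
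$f \in L^2$ the equation $L_\vt u = f$ has exactly one distributional solution
$u = L_\vt^{-1} f$ in $L^2$, and $\|L_\vt^{-1}\| \leq \|\hat\Delta^{-1}\|$.
\vskip.1cm

With numbers $z, \bar{z}$ in place of $\hat{z}, \hat{w}$, the kernel argument shows
that the matrix $\Delta$ is invertible at every point of the plane. Its linear part
is $|z|$ times a unitary matrix. The ordinary inverse $R_0 = \Delta^{-1}$ thus
satisfies
\begin{equation}
 \pa^\nu R_0 = O \big( (1+|z|)^{-1-|\nu|} \big) \, .
\end{equation}
In particular, $R_0 \in \B$ and the first derivatives of $R_0$ lie in $H^\infty$.
Now $\Delta \ast R_0 = I + \vt \, \D R_0$. By (M2), for small $|\vt|$ left
$\ast$-multiplication by this element has an inverse on $L^2$ of norm at most 2.
Following it with left $\ast$-multiplication by $R_0$ gives $L_\vt^{-1}$. Hence
$\|L_\vt^{-1}\|$ is bounded on every compact interval, whether or not it contains
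$\vt=0$.
\vskip.1cm

The same holds in each $H^s$, $s = 1,2,\ldots$. Indeed, let $u = L_\vt^{-1} f$ and
let $\tau$ be a translation. Then $\tau \Delta - \Delta$ is a constant matrix,
linear in the translation vector, and
\begin{equation}
 \tau u - u = L_\vt^{-1} \big( \tau f - f - (\tau \Delta - \Delta) \, \tau u \big) \, .
\end{equation}
For $f \in H^1$, the difference quotients of $u$ therefore converge in $L^2$ to
$\pa u = L_\vt^{-1} ( \pa f - (\pa \Delta) u )$, and the assertion follows by
induction on $s$. Furthermore, on $H^\infty$ we have
\begin{equation}
 L_\vt^{-1} - L_{\vt'}^{-1} = - (\vt - \vt') \, L_\vt^{-1} \D \, L_{\vt'}^{-1} \, .
\end{equation}
So $L_\vt^{-1}$ is continuous in $\vt$ as an operator $H^{s+1} \to H^s$, and
differentiable as an operator $H^{s+2} \to H^s$ with derivative
$- L_\vt^{-1} \D L_\vt^{-1}$. By iteration, $\vt \mapsto L_\vt^{-1} f$ is a smooth
map $\R \to H^\infty$ for each $f \in H^\infty$.
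\vskip.1cm

Let us define
\begin{equation}
 R = R_0 - \vt \, L_\vt^{-1} \D R_0 \, .
 \label{R}
\end{equation}
Then $\Delta \ast R = I$. The adjoint equation is $R^\dagger \ast \Delta = I$, and
associativity gives $R^\dagger = R$. Hence {\em $\Delta$ has a two-sided
$\ast$-inverse $R = \Delta^{-1}_\ast \in \B$ for every real $\vt$, and $R - R_0$ is
a smooth function of $\vt$ with values in $H^\infty$.}
\vskip.1cm

To expand it, we set $R_m = (- R_0 \D)^m R_0$. From (\ref{L}) we get
$L_\vt \sum_{j<m} \vt^j R_j = I + \vt^m \D R_{m-1}$, and thus
\begin{equation}
 R - \sum_{j<m} \vt^j R_j = - \vt^m L_\vt^{-1} \D R_{m-1} \qquad (m \geq 1) \, .
 \label{rem}
\end{equation}
By a Neumann series, there is $\rho>0$ such that $R_0(z+\zeta, \bar{z}+\omega)$ is
holomorphic for $|\zeta|, |\omega| \leq 2\rho$ and bounded by $c/(1+|z|)$. We apply
Cauchy's estimate $m$ times, reducing the radius by $\rho/m$ in each step. This
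bounds $R_m$ by $c^{m+1} m^m (1+|z|)^{-m-1}$ for $|\zeta|, |\omega| \leq \rho$.
Together with $\D R_0 \in H^\infty$, it follows that
$\| \D R_{m-1} \|_{H^2} \leq c^m m!$ for all $m \geq 1$. Since the $H^2$ norm
controls the supremum, (\ref{rem}) yields
\begin{equation}
 \sup_{\R^2} \Big| R - \sum_{j<m} \vt^j R_j \Big| \leq c^m \, m! \, |\vt|^m
 \label{gevrey}
\end{equation}
on each compact interval of $\vt$, with $c$ independent of $m$.

\section{Exact Seiberg-Witten map for unitons}
We deform the projections of section 3 by setting
\begin{equation}
 q = p + G R \, G^\dagger \, , \qquad \Pi = 0 \oplus q \oplus I \, .
\end{equation}
Clearly $q^\dagger = q$. With $e = {\rm diag}(0,I)$ acting on $\C^{2k}$, we have
$pG = Ge$ and $G^\dagger G = {\rm diag}(C^\dagger C , F F^\dagger)$, so that
$\Delta e + e \Delta + G^\dagger G = \Delta$. This implies
\begin{equation}
 q \ast q = p + G \, R \ast ( \Delta e + e \Delta + G^\dagger G ) \ast R \, G^\dagger = q \, .
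\end{equation}

The link between $\Pi$ and $\Pi_0$ is the space $\W$ of columns $v(z)$ which have
finitely many nonzero entries, are polynomial in $z$, and satisfy $\Pi_0 v = v$. By
(\ref{segal0}),
\begin{equation}
 v \in \W \quad \Longrightarrow \quad S v \in \W \, , \quad S v_z \in \W \, .
 \label{W}
\end{equation}
Note that functions of $z$ alone are $\ast$-multiplied in the ordinary way.
\vskip.1cm

First we show that
\begin{equation}
 \Pi \ast v = v \qquad \mbox{for all } v \in \W \, .
 \label{fix}
\end{equation}
It suffices to consider $v$ with values in $E$. The rational vector
$y = (z-B)^{-1} F v$ satisfies $Cy = (I-p)v$ and
$C B^{j+1} y = z \, C B^j y - C B^j F v$. So all $C B^j y$ are polynomials, and by
(\ref{minimal}) $y$ is a polynomial. Now
\begin{equation}
 G^\dagger v = \begin{pmatrix} C^\dagger C y \\ (z-B) y \end{pmatrix}
 = \Delta \ast \begin{pmatrix} y \\ 0 \end{pmatrix} ,
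\end{equation}
and therefore $q \ast v = pv + Cy = v$.
\vskip.1cm

Next we show that each column of $\Pi$ is a finite sum
\begin{equation}
 \sum_l v_l \ast f_l \, , \qquad v_l \in \W \, ,
 \label{span}
\end{equation}
with scalar functions $f_l \in \B$. Only the columns of $q$ need an argument. Let
$y, y'$ now denote the upper and lower halves of $R \, G^\dagger$, and let
$s = p + F^\dagger y'$. Then $q = Cy + s$ and $ps = s$. The lower half of
$\Delta \ast R \, G^\dagger = G^\dagger$ reads
\begin{equation}
 \Lambda \ast \begin{pmatrix} y \\ s \end{pmatrix} = 0 \, , \qquad
 \Lambda = ( z-B , -F ) : \C^k \oplus pE \to \C^k \, .
\end{equation}
By (\ref{minimal}), there are finitely many constant maps $K_j : \C^k \to pE$ with
$\sum B^j F K_j = I$. Since $z^j - B^j$ is divisible by $z-B$, the matrix
\begin{equation}
 K = - \sum_j \begin{pmatrix} (z-B)^{-1} (z^j - B^j) F K_j \\ z^j K_j \end{pmatrix}
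\end{equation}
is a polynomial, and $\Lambda K = I$. Let $W = (C,I)(I - K \Lambda)$. The columns of
$I - K \Lambda$ are annihilated by $\Lambda$. Hence those of $W$ lie in the graph of
$T$ and belong to $\W$. Since $q = W \ast \binom{y}{s}$, this proves (\ref{span}).
\vskip.1cm

At $\vt=0$, (\ref{span}) shows that the range of $q$ is contained in that of $q_0$.
The opposite inclusion follows for generic $z$ from (\ref{fix}), applied to the
columns of $\det(z-B) \, (p + T)$. By continuity, $\Pi = \Pi_0$ at $\vt=0$.
\vskip.1cm

For arbitrary $\vt$, we apply $S$, $\pa_w$ and $S \pa_z$ to (\ref{span}). By
(\ref{W}), the results are sums of the same form. So (\ref{fix}) gives
\begin{equation}
 (I-\Pi) \ast S \, \Pi = 0 \, , \qquad (I-\Pi) \ast \Pi_w = 0 \, , \qquad
 (I-\Pi) \ast S \, \Pi_z = 0 \, .
 \label{segal}
\end{equation}
Differentiating (\ref{fix}) with the help of (\ref{leib}), we get
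$\dot\Pi \ast v = \frac12 \, \Pi_w \ast v_z$. Together with (\ref{span}) and
(\ref{segal}), this leads to
\begin{equation}
 (I-\Pi) \ast \dot\Pi \ast \Pi = 0 \, , \qquad \Pi \ast \dot\Pi \ast (I-\Pi) = 0 \, ,
 \label{diag}
\end{equation}
the second equation being the adjoint of the first.
\vskip.1cm

Now we reconstruct a chiral field from $\Pi$. By the first of equations
(\ref{segal}), the Hermitian $\ast$-idempotents $S^r \Pi S^{-r}$ decrease with $r$.
Their successive differences are therefore mutually orthogonal idempotents. In
terms of $Z = \Pi - S \Pi S^{-1}$, this means
\begin{equation}
 Z \ast S^r Z = \delta_{r0} \, Z \qquad (r \in \mathbb{Z}) \, .
 \label{wander}
\end{equation}
$Z$ has only finitely many nonzero blocks. For $\lambda, \mu$ on the unit circle we
set
\begin{equation}
 Z(\lambda,\mu) = \sum_{i,j} \lambda^i Z_{ij} \, \mu^{-j}
 = I - (1 - \lambda/\mu) \, \ell(\lambda) \, (I-q) \, \ell(\mu)^\dagger \, ,
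 \label{kernel}
\end{equation}
where $\ell(\lambda) = (I, \lambda I, \ldots, \lambda^{n-1} I)$. Then
$Z(\lambda,\lambda) = I$ and $Z(\lambda,\mu)^\dagger = Z(\mu,\lambda)$, and
(\ref{wander}) implies
\begin{equation}
 Z(\lambda,\mu) \ast Z(\mu,\nu) = \sum_r \mu^{-r} \, (Z \ast S^r Z)(\lambda,\nu)
 = Z(\lambda,\nu) \, .
\end{equation}
The polynomial $\Phi(\lambda) = Z(\lambda,1)$ is thus $\ast$-unitary on the unit
circle, with $\Phi(1) = I$ and
$Z(\lambda,\mu) = \Phi(\lambda) \ast \Phi(\mu)^\dagger$. In matrix form, the last
relation is $Z = \Phi \ast (P - S P S^{-1}) \, \Phi^\dagger$. Summing $S^r Z S^{-r}$
over $r \geq 0$, which is a finite sum in each block, we arrive at
\begin{equation}
 \Pi = \Phi \ast P \, \Phi^\dagger \, .
 \label{beurling}
\end{equation}
At $\vt=0$ we have $Z(\lambda,\mu) = \Phi_0(\lambda) \Phi_0(\mu)^\dagger$, so that
$\Phi$ reduces to $\Phi_0$. We define $g = Q \, \Phi(-1)$.
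\vskip.1cm

Consider the Laurent polynomials
\begin{equation}
 \alpha = \Phi^\dagger \ast \Phi_z \, , \qquad
 \beta = \Phi^\dagger \ast \Phi_w = - \alpha^\dagger \, , \qquad
 \gamma = \Phi^\dagger \ast \dot\Phi \, .
\end{equation}
They vanish at $\lambda=1$, and at $\lambda=-1$ they equal $U$, $V$ and
$g^\dagger \ast \dot{g}$. By (\ref{beurling}),
$\Phi^\dagger \ast \Pi_z \ast \Phi = [\alpha,P]$ and
$\Phi^\dagger \ast \Pi_w \ast \Phi = [\beta,P]$. The last two of equations
(\ref{segal}) become $P^\perp \beta P = 0$ and $P^\perp S \alpha P = 0$. So $\beta$
and $\lambda \alpha$ contain no negative powers of $\lambda$. As
$\beta = -\alpha^\dagger$, this forces
\begin{equation}
 \alpha = \tfrac12 (1-\lambda^{-1}) \, U \, , \qquad \beta = \tfrac12 (1-\lambda) \, V \, .
\end{equation}
The coefficients of $\lambda^{-1}$ and $\lambda$ in the identity
$\alpha_w - \beta_z = [\alpha,\beta]_\ast$ give
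\begin{equation}
 U_w = - V_z = \tfrac12 \, [U,V]_\ast \, ,
 \label{first}
\end{equation}
and hence $g$ solves the field equation (\ref{pcm}).
\vskip.1cm

It remains to determine $\gamma$. We differentiate $\Pi \ast \Phi = \Phi P$ with
respect to $\vt$ and multiply by $\Phi^\dagger$ from the left. Using
$[\alpha,P] = P^\perp \alpha P$ and $[\beta,P] = - P \beta P^\perp$, we find
\begin{equation}
 [\gamma,P] = \Phi^\dagger \ast \dot\Pi \ast \Phi
 + \tfrac12 \big( P^\perp \alpha P \ast \beta + P \beta P^\perp \ast \alpha \big) \, .
\end{equation}
By (\ref{diag}), the first term on the right is block diagonal with respect to $P$.
Since $P \beta P = \beta P$ and $P^\perp \alpha P^\perp = \alpha P^\perp$, the two
off-diagonal blocks read
\begin{equation}
 P^\perp \big( \gamma - \tfrac12 \, \alpha \ast \beta \big) P = 0 \, , \qquad
 P \big( \gamma + \tfrac12 \, \beta \ast \alpha \big) P^\perp = 0 \, .
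\end{equation}
These fix the negative and positive powers in $\gamma$, and $\gamma(1)=0$ fixes the
constant term:
\begin{equation}
 \gamma = \tfrac18 \big[ (1-\lambda^{-1}) \, U \ast V - (1-\lambda) \, V \ast U \big] \, .
\end{equation}
At $\lambda=-1$, this is the Seiberg-Witten equation (\ref{sw}).
\vskip.1cm

An explicit expression for $g$ follows from (\ref{kernel}), in terms of the constant
matrices
\begin{equation}
 g_\infty = Q \big( I - 2 \, \ell(-1) (I-p) \, \ell(1)^\dagger \big) , \quad
 X = 2 \, Q \, \ell(-1) \, G \, , \quad Y = G^\dagger \ell(1)^\dagger .
\end{equation}
If the deformations $g,h$ of two unitons agree at some $\vt_1$, then
$g - h = (g - g(\vt_1)) - (h - h(\vt_1))$ is smooth in $H^\infty$, and the
uniqueness result of section 2 gives $g_0 = h_0$. Since $g$ is smooth, its Taylor
series is a formal solution of (\ref{sw}) by (M1). Combining this with sections 2
and 4, we have proved our first main result.
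\vskip.1cm

{\em For every uniton $g_0 : \R^2 \to U(N)$, the field
\begin{equation}
 g = g_\infty + X \, \Delta^{-1}_\ast \, Y
 \label{main}
\end{equation}
is a unitary solution of the Seiberg-Witten equation for all $\vt \in \R$, with
initial value $g_0$. It is the only one for which $g - g_0$ is continuously
differentiable with values in $H^\infty$. It solves the noncommutative principal
chiral model and has the same action as $g_0$. For each $\vt$, the map
$g_0 \mapsto g$ is injective and preserves the Grassmannian reduction. The
coefficients of the Seiberg-Witten series are
\begin{equation}
 g_m = X \, ( - \Delta^{-1} \D )^m \Delta^{-1} \, Y \qquad (m \geq 1) \, ,
 \label{gm}
\end{equation}
and on each compact interval of $\vt$ there is a constant $c$ such that, for all
$m \geq 1$,}
\begin{equation}
 \sup_{\R^2} \Big| g - \sum_{j<m} \vt^j g_j \Big| \leq c^m \, m! \, |\vt|^m \, .
 \label{asym}
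\end{equation}
In particular, truncation at $m \approx 1/(c |\vt|)$ leaves an error which is
exponentially small in $1/|\vt|$.

\section{Divergence of the Seiberg-Witten series}
We now show that the factor $m!$ in (\ref{asym}) cannot be removed for any
nonconstant uniton. The coefficients (\ref{gm}) are rational functions, so we may
treat $z$ and $w$ as independent complex variables. We first find a lower bound near
a complex pole of $g_0$, and then carry it over to the real plane. Up to
(\ref{lower}), $R$ and $g$ stand for the formal series.
\vskip.1cm

Let $R^{ij}$ be the four $k \times k$ blocks of $R$. The lower row of
$\Delta \ast R = I$ and the $(2,1)$ block of $R \ast \Delta = I$ are
\begin{eqnarray}
 \tfrac12 \vt \, \pa_w R^{1j} &=& \delta_{2j} I - (z-B) R^{1j} + F F^\dagger R^{2j}
 \qquad (j=1,2) \, , \label{ode1} \\
 \tfrac12 \vt \, \pa_w R^{22} &=& R^{21} C^\dagger C + R^{22} (z-B) \, . \label{ode2}
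\end{eqnarray}
If we add the $(1,1)$ block of $\Delta \ast R = I$ to the $(2,2)$ block of
$R \ast \Delta = I$, the terms with $\pa_z R^{21}$ cancel and we are left with
\begin{equation}
 2 w R^{21} - B^\dagger R^{21} - R^{21} B^\dagger
 = 2 I - C^\dagger C R^{11} + R^{22} F F^\dagger \, .
 \label{sylv}
\end{equation}
Let $\chi(w)$ be the determinant of the linear operator acting on $R^{21}$ on the
left. It is a nonzero polynomial, independent of $z$ and $\vt$.
\vskip.1cm

Let $f = \sum \vt^m f_m$ be a matrix entry of $g$ with nonconstant $f_0$. As $f_0$
is bounded on the real plane, it is not a polynomial. Its denominator, in lowest
terms, is a nonconstant divisor of $\det \Delta$. It has no factor $z - {\rm const}$
or $w - {\rm const}$, because $\det \Delta$ does not vanish for $w = \bar{z}$. The
zero curve of the denominator therefore contains only finitely many points where
$\chi(w)$ or the numerator vanishes. We choose any other point $(z_0,w_0)$ on this
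curve and set $z = z_0$. Then $\det \Delta$ does not vanish identically in $w$, the
function $f_0$ has a pole of some order $d \geq 1$ at $w_0$, and $\chi(w_0) \neq 0$.
\vskip.1cm

Consider the Noetherian ring ${\cal O} = \C[w, 1/\chi, \vt]$, and the
${\cal O}$-submodule of $\C(w)[[\vt]]$ generated by $1$ and the entries of
$R^{11}, R^{12}, R^{22}$. By (\ref{sylv}) it contains the entries of $R^{21}$, and
hence $f$. By (\ref{ode1}) and (\ref{ode2}) it is invariant under $\vt \pa_w$. Since
it is finitely generated, some $(\vt \pa_w)^r f$ is an ${\cal O}$-linear combination
of the $(\vt \pa_w)^j f$ with $j<r$. Thus
\begin{equation}
 \vt \, \pa_w \psi = M \psi \, , \qquad
 \psi = \big( f , \vt \pa_w f , \ldots , (\vt \pa_w)^{r-1} f \big)^T = \sum_j \vt^j \psi_j \, ,
 \label{system}
\end{equation}
where $M$ is a polynomial in $\vt$ whose coefficients are holomorphic at $w_0$.
\vskip.1cm

Choose $\rho>0$ such that $\chi \det \Delta$ has no zero with
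$0 < |w-w_0| \leq 2\rho$, and let $\Gamma$ be the circle $|w-w_0| = \rho$. We define
row vectors, polynomial in $\vt$ and holomorphic for $|w-w_0| \leq \rho$, by
\begin{equation}
 \phi_0 = \big( (w-w_0)^{d-1} , 0 , \ldots , 0 \big) \, , \qquad
 \phi_{m+1} = - \Big( \int_{w_0}^w \phi_m \, \d w \Big) M \, .
\end{equation}
Integration by parts and (\ref{system}) give
$\vt \oint_\Gamma \phi_m \psi \, \d w = \oint_\Gamma \phi_{m+1} \psi \, \d w$, so
that
\begin{equation}
 \vt^m \oint_\Gamma \phi_0 \, \psi \, \d w = \oint_\Gamma \phi_m \, \psi \, \d w \, .
 \label{res}
\end{equation}
As the norm of a polynomial in $\vt$ we take the sum of the norms of its
coefficients. If $\kappa>0$ bounds the norm of $M$ on the disc, then by induction
the norm of $\phi_m(w)$ is at most $\rho^{d-1} (\kappa |w-w_0|)^m / m!$. The
coefficient of $\vt^m$ on the left of (\ref{res}) is
$\oint_\Gamma (w-w_0)^{d-1} f_0 \, \d w$, which is nonzero and independent of $m$.
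Comparison with the right hand side shows that, for all $m$,
\begin{equation}
 \max_{j \leq m} \, \max_\Gamma |\psi_j| \geq c \, \frac{m!}{(\kappa \rho)^m} \, .
 \label{lower}
\end{equation}

To return to the real plane, we use the Bernstein-Walsh inequality in the following
form \cite{BW}. Let $\Omega \subset \R^l$ be compact with positive Lebesgue measure,
and let $\Omega' \subset \C^l$ be compact. Then there is a constant $c$ such that
$\sup_{\Omega'} |h| \leq c^{\deg h} \sup_\Omega |h|$ for all polynomials $h$. With
Egorov's theorem, this has the following consequence.\footnote{The use of this
inequality to obtain generic divergence from a single divergent case is due to
Il'yashenko and P\'erez-Marco, see \cite{PM}.}
\begin{itemize}
\item[(P)] Let $h_m$ be polynomials of degree $O(m)$. If $|h_m|^{1/m} \to 0$ on a
subset of $\R^l$ of positive measure, then $|h_m|^{1/m} \to 0$ uniformly on compact
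subsets of $\C^l$.
\end{itemize}
Since $\pa R_0 = - R_0 (\pa \Delta) R_0$, the matrix $R_m$ is a sum of products of
$2m+1$ factors $R_0$ and constant matrices. Hence
$h_m = (\det \Delta)^{2m+1} f_m / m!$ is a polynomial in $x^1, x^2$ of degree at
most $2k(2m+1)$. Suppose that $(|g_m|/m!)^{1/m} \to 0$ on a set of positive measure.
By (P), $(|f_m|/m!)^{1/m} \to 0$ uniformly for $z = z_0$ and
$\rho/2 \leq |w-w_0| \leq 2\rho$. Cauchy's estimate then gives
$|\psi_j| \leq c_\epsilon \, \epsilon^j j!$ on $\Gamma$ for every $\epsilon>0$. The
sequence $\epsilon^j j!$ is logarithmically convex, so the left hand side of
(\ref{lower}) is at most $c_\epsilon \max(1, \epsilon^m m!)$. For
$\epsilon < 1/(\kappa \rho)$ and large $m$ this is a contradiction. On the other
hand, (\ref{asym}) implies $|g_m| \leq c^m m!$. This proves our second main result.
\vskip.1cm

{\em For every nonconstant uniton and almost every $x \in \R^2$,
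\begin{equation}
 0 < \limsup_{m \to \infty} \Big( \frac{|g_m(x)|}{m!} \Big)^{1/m} < \infty \, .
 \label{div}
\end{equation}
At these points the Seiberg-Witten series has radius of convergence zero and Gevrey
order exactly one.}
\vskip.1cm

As an example, let $N=2$ and $g_0 = 2 q_0 - I$, where $q_0$ projects onto the vector
$(\sigma,z)^T$ with a constant $\sigma>0$. Here $n=k=1$, $p = {\rm diag}(0,1)$, and
\begin{equation}
 \Delta = \begin{pmatrix} \sigma & w \\ z & -\sigma \end{pmatrix} , \qquad
 q = p + \sigma \Delta^{-1}_\ast \, , \qquad g = 2q - I \, .
\end{equation}
We have $\Delta \ast \Delta = {\rm diag}(\sigma^2 + w \ast z , \sigma^2 + z \ast w)$,
so that $q_{11} = \sigma^2 (\sigma^2 + w \ast z)^{-1}_\ast$. Mehler's formula for
the oscillator semigroup turns this into
\begin{equation}
 q_{11} = \sigma^2 \int_0^\infty \Big( 1 + \tanh \frac{\vt t}{2} \Big)
 \exp \Big( - \sigma^2 t - \frac{2 |z|^2}{\vt} \tanh \frac{\vt t}{2} \Big) \, \d t \, .
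\end{equation}
At $z=0$, the partial fraction expansion of $\tanh$ shows that, for large odd $m$,
the coefficient of $\vt^m$ is asymptotic to
$(-1)^{(m-1)/2} \, (4/\pi) \, m! / (\pi \sigma^2)^m$.
\vskip.1cm

Let us turn to Minkowski signature. With $z = (x+t)/\sqrt{2}$ and
$w = (x-t)/\sqrt{2}$, the formal equations of \cite{DMH} are again (\ref{formal}),
(\ref{pcm}) and (\ref{sw}). We say that the series diverges factorially at a point
if the left inequality in (\ref{div}) holds there. For real $\epsilon$,
\begin{equation}
 g_0 = e^{i \epsilon \, ( b(z) + b(w) )} \, I \, , \qquad b(z) = \frac{1}{1+z^2} \, ,
 \label{waves}
\end{equation}
is a unitary, real analytic classical solution of finite energy. By (\ref{terms}),
\begin{equation}
 h_m = (1+z^2)^{2m} (1+w^2)^{2m} \, g_0^{-1} g_m / m!
\end{equation}
is a polynomial in $\epsilon, z, w$ of degree at most $10 \, m$. Expansion of
(\ref{sw}) in $\epsilon$ gives
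$\dot{g} = - \frac14 \epsilon^2 \, [b'(z), b'(w)]_\ast \, I + O(\epsilon^3)$. For
even $m \geq 2$ we thus have
\begin{equation}
 g_m = - \frac{\epsilon^2}{2^m \, m!} \, b^{(m)}(z) \, b^{(m)}(w) \, I + O(\epsilon^3) \, .
\end{equation}
The coefficient of $\epsilon^2$ in $h_m(\epsilon,0,0)$ is therefore $-2^{-m} I$, and
$|h_m(\epsilon,0,0)|^{1/m}$ does not tend to zero uniformly on the complex unit
disc. We apply (P) once in the variable $\epsilon$ and once in $(\epsilon,z,w)$. It
follows that {\em for almost every $\epsilon$, the Seiberg-Witten series of
(\ref{waves}) diverges factorially at the origin and at almost every point of
space-time.}
\vskip.1cm

A smooth classical $U(N)$-valued solution near the origin, with $g_0(0)=I$, is
determined by its characteristic data ${\bf a} = (U(z,0), V(0,w))$, which are
arbitrary anti-Hermitian functions. By (\ref{first}) at $\vt=0$, a derivative of $U$
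or $V$ of order $j$ at the origin is a polynomial of degree at most $j+1$ in the
Taylor coefficients of ${\bf a}$. By (\ref{terms}), $g_m(0)$ is then a polynomial of
degree at most $2m$ in them. Let ${\bf a}_1$ be the data of a solution (\ref{waves})
with factorial divergence at the origin. For the data
$(1-s) \, {\bf a} + s \, {\bf a}_1$, we apply (P) in the variable $s$. If factorial
divergence failed on a set of positive measure, it would also fail at $s=1$. Hence
{\em for arbitrary data ${\bf a}$ and almost every real $s$, the solution with data
$(1-s) \, {\bf a} + s \, {\bf a}_1$ has a Seiberg-Witten series which diverges
factorially at the origin.} Convergence can thus always be destroyed by an
arbitrarily small real analytic perturbation of the data.

\section{Final remarks}
For unitons, the Seiberg-Witten map keeps the matrices $B,C,F$ fixed and changes
only the product in which $\Delta$ is inverted. The formal solutions of \cite{DMH}
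are then expansions of actual solutions, although they diverge. The map does not
reach all noncommutative solutions of finite action. For $N=1$, for example, every
classical uniton is constant, whereas the deformed model has solitons
\cite{Lee,Domrin}. In Minkowski signature we have only examined the series, and we
have not studied Borel summability in either signature.
\vskip.1cm

Global existence in $\vt$ does not carry over from the plane to the torus. Let
$g_0 = I - 2 \varpi_0$, where $\varpi_0$ projects onto $(1,f)^T$ and $f$ is an
elliptic function of degree $d \geq 2$ with a period cell of area $A$. Consider a
unitary solution of (\ref{sw}) with this initial value and the same periods. The
uniqueness argument of section 2 applies with integrals over the cell. So
$g = I - 2 \varpi$ with a Hermitian $\ast$-idempotent $\varpi$, and (\ref{grass})
gives
\begin{equation}
 \frac{\d}{\d\vt} \int \tr \varpi \, \d^2 x
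 = - \int \tr \varpi \ast [\varpi_z , \varpi_w]_\ast \, \d^2 x \, .
\end{equation}
The right hand side is $\pi$ times the Chern number of a projection over a
noncommutative torus, which is an integer \cite{Connes}. By continuity it keeps its
initial value $\pi d$. Hence $\|\varpi\|^2 = A + \pi d \, \vt$ and
$\|I - \varpi\|^2 = A - \pi d \, \vt$, and no such solution exists beyond
$|\vt| = A/(\pi d)$.

\begin{thebibliography}{99}
\bibitem{SW} N. Seiberg and E. Witten, String theory and noncommutative geometry,
JHEP 09 (1999) 032.
\bibitem{UY} K. \"Ulker and B. Yap{\i}\c{s}kan, Seiberg-Witten maps to all orders,
arXiv:0712.0506.
\bibitem{Martin} C. P. Mart\'{\i}n, Computing the $\theta$-exact Seiberg-Witten map
for arbitrary gauge groups, arXiv:1206.2814.
\bibitem{OO} Y. Okawa and H. Ooguri, An exact solution to Seiberg-Witten equation of
noncommutative gauge theory, hep-th/0104036.
\bibitem{const} A. Alekseev and A. Bytsko, Singularities of the Seiberg-Witten map,
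hep-th/0012018; P. Aschieri and A. Deser, Global Seiberg-Witten maps for
$U(n)$-bundles on tori and T-duality, arXiv:1809.05426.
\bibitem{KS} P. Kraus and M. Shigemori, Non-commutative instantons and the
Seiberg-Witten map, hep-th/0110035.
\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, Moyal deformation,
Seiberg-Witten-map, and integrable models, hep-th/0007160.
\bibitem{dress} K. Takasaki, Anti-self-dual Yang-Mills equations on noncommutative
spacetime, hep-th/0005194; O. Lechtenfeld and A. D. Popov, Noncommutative
multi-solitons in 2+1 dimensions, hep-th/0106213.
\bibitem{LLY} B.-H. Lee, K. Lee and H. S. Yang, The $CP(n)$ model on noncommutative
plane, hep-th/0007140.
\bibitem{Lee} K.-M. Lee, Chern-Simons solitons, chiral model, and (affine) Toda
model on noncommutative space, hep-th/0405244.
\bibitem{Domrin} A. V. Domrin, Noncommutative unitons, Teoret. Mat. Fiz. {\bf 154}
(2008) 220--239.
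\bibitem{Weyl} M. A. Rieffel, {\em Deformation Quantization for Actions of $\R^d$},
Mem. Amer. Math. Soc. {\bf 106}, no. 506 (1993); G. B. Folland, {\em Harmonic
Analysis in Phase Space} (Princeton University Press, 1989), chapter 2; M. Zworski,
{\em Semiclassical Analysis} (AMS, 2012), chapter 4.
\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of
2-spheres, Ann. Math. {\bf 113} (1981) 1--24.
\bibitem{Uhl} K. Uhlenbeck, Harmonic maps into Lie groups (classical solutions of
the chiral model), J. Diff. Geom. {\bf 30} (1989) 1--50.
\bibitem{Segal} G. Segal, Loop groups and harmonic maps, in {\em Advances in
Homotopy Theory}, London Math. Soc. Lecture Notes {\bf 139} (1989) 153--164.
\bibitem{Kailath} T. Kailath, {\em Linear Systems} (Prentice-Hall, 1980), chapter 6.
\bibitem{Anand} C. K. Anand, A closed form for unitons, dg-ga/9512009.
\bibitem{BW} M. Klimek, {\em Pluripotential Theory} (Oxford University Press, 1991),
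chapter 5; see also Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for
polynomials in $n$ variables, Math. USSR Izv. {\bf 7} (1973) 345--356.
\bibitem{PM} R. P\'erez-Marco, Total convergence or general divergence in small
divisors, Commun. Math. Phys. {\bf 223} (2001) 451--464.
\bibitem{Connes} A. Connes, $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle,
C. R. Acad. Sci. Paris A {\bf 290} (1980) 599--604.
\end{thebibliography}

\end{document}
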